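\documentclass[12pt,nofootinbib,notitlepage,amsmath]{revtex4-1}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\def\Mp{M_{\mathrm{Pl}}}
\def\LQ{\Lambda_{\mathrm{QG}}}

\begin{document}
\title{\Large Quadratic gravity: what strong coupling cannot remove}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Quadratic gravity is renormalizable and asymptotically free, but it has a spin-2 ghost. Holdom and Ren conjectured that at strong coupling the ghost leaves the physical spectrum, as the gluon does in QCD. We test this conjecture on the curvature measured along a geodesic. If asymptotic freedom governs these observables, as it governs gauge invariant observables in QCD, then they create states of negative norm whatever the IR dynamics. This holds even for a Lorentz scalar analog of a glueball operator. No other quantization with the same commutators and a finite UV limit restores positivity. For the linearized curvature we also derive an exact sum rule, which allows an arbitrary nonperturbative form factor and needs no spectral representation. It equates Newton's constant to the net negative weight of a correlator, and it shows that no form factor does better than the tree-level ghost.
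\end{abstract}
\maketitle

Terms quadratic in the curvature turn general relativity (GR) into a quantum theory that is \emph{renormalizable}~\cite{Stelle} and \emph{asymptotically free}~\cite{AF}. Whether this theory can also be \emph{unitary} has been debated for more than forty years. We write its action as
\begin{equation}\label{eq:action}
S_{\mathrm{QG}}=\int d^4x\,\sqrt{-g}\left(\frac12M^2R-\frac{1}{2f_2^2}C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}+\frac{1}{3f_0^2}R^2\right),
\end{equation}
and we consider trajectories with $f_2^2>0$ on which the couplings vanish logarithmically in the UV and $f_0^2/f_2^2$ tends to a constant. In a covariant gauge the Euclidean propagator of $h_{\mu\nu}=g_{\mu\nu}-\delta_{\mu\nu}$ is $D(Q^2)P_{\mu\nu,\rho\sigma}$ plus spin-0 and gauge terms, where
\begin{equation}\label{eq:P}
P_{\mu\nu,\rho\sigma}=\tfrac12\theta_{\mu\rho}\theta_{\nu\sigma}+\tfrac12\theta_{\mu\sigma}\theta_{\nu\rho}-\tfrac13\theta_{\mu\nu}\theta_{\rho\sigma},\qquad
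\theta_{\mu\nu}=\delta_{\mu\nu}-\frac{Q_\mu Q_\nu}{Q^2}.
\end{equation}
At tree level $D=2f_2^2/[Q^2(Q^2+M_2^2)]$ with $M_2^2=f_2^2M^2/2$. The massive pole has a negative residue, and this is the ghost.

Holdom and Ren~\cite{HR1,HR2} observed that the tree-level spectrum need not be the true one when $M$ lies below the scale $\LQ$ where the couplings become strong. Guided by QCD they multiplied the $1/Q^4$ propagator by a form factor that tends to one in the UV. For $M=0$ their form factor leaves only a healthy massless pole, so that GR emerges with $\Mp\sim\LQ$. For small nonzero $M$ it removes that pole as well. They conjectured that the strong phase is free of ghosts. Related proposals confine the ghost through a BRST quartet~\cite{quartet}, or bind ghosts into composites whose correlators are reflection positive~\cite{Asorey}.

The known objections do not decide this conjecture. Linearized Weyl gravity has an indefinite metric~\cite{Riegert,KK}, and its Weyl tensor lies below the conformal unitarity bound~\cite{Mack}. But these facts concern the perturbative spectrum, which the conjecture discards. A propagator falling like $1/Q^4$ cannot have a positive spectral density, and it is not reflection positive at tree level~\cite{Arici}. But the gluon propagator has no positive spectral density either~\cite{OZ}, and this was the reply given in~\cite{HR2}. Resumming loops of many free fermions turns the ghost into a pair of complex poles~\cite{Tomboulis}, but the conjectured propagator has no such poles. The recent analyses of Matsui~\cite{Matsui} and Strumia~\cite{Strumia} show what must be given up in the various ways of quantizing the ghost. Our question is whether strong dynamics can spare us that choice.

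We shall find that it cannot, provided that asymptotic freedom applies to physical quantities. The negative norm appears in diffeomorphism invariant observables, at distances too short for the strong dynamics to matter. We make this precise in three results. The first two rest on a stated assumption about short distances. The third is an identity for the full propagator.

It helps to see first how QCD passes the corresponding test. The positivity violation in~\cite{OZ} comes from the anomalous dimension of a gauge dependent field. To obtain something physical, one joins two chromomagnetic fields by a straight adjoint Wilson line of length $\tau$. This correlator is a sum with positive weights over the states of a static source bound to glue~\cite{gluelump}. At large $\tau$ it is controlled by confinement. At small $\tau$ it is given by perturbation theory~\cite{EJ}, and up to a positive renormalization factor it approaches $3(N_c^2-1)/(\pi^2\tau^4)$. The two descriptions are compatible because this leading term is positive. Had it been negative, no spectrum of confined states could have reproduced it.

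What replaces the Wilson line in gravity? Take a freely falling observer who carries a clock and gyroscopes, that is, a timelike geodesic with proper time $\tau$ and a parallel-transported orthonormal frame. A frame component $A(\tau)$ of any real polynomial in the curvature and its covariant derivatives is then independent of coordinates. Such observables have been used to define operator algebras in gravity~\cite{Witten}, and correlators at fixed geodesic distance have been studied in perturbation theory~\cite{Frob}. For a smooth function $a$ of compact support and a length $\lambda$, let $A(a)=\int d\tau\,a(\tau)A(\lambda\tau)$, with the operator renormalized at the scale $1/\lambda$. The conjectured strong phase should have two properties.

\begin{itemize}
\item[(P)] \emph{Positivity.} In every physical state, $\langle A(a)^\dagger A(a)\rangle\geq0$.
\item[(AF)] \emph{Asymptotic freedom of observables.} There are a physical state, a sequence $\lambda\to0$ and factors $Z_A(\lambda)>0$ such that $Z_A\langle A(\lambda\tau)A(\lambda\tau')\rangle$ converges, as a distribution, to the leading perturbative expression at $M=0$, with its overall power of $f_2^2$ removed.
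\end{itemize}

Property (P) says that these observables create no states of negative norm. The same expectation value gives the lowest order transition probability of a detector coupled to $A$. Property (AF) is the gravitational version of the statement that hard processes are insensitive to the IR, on which the analogy in~\cite{HR1} is built. We leave $Z_A$ unspecified, so that anomalous dimensions are allowed. Nothing is assumed about the spectrum, the vacuum or the analytic structure of $D$.

One might doubt (AF), since a $1/Q^4$ propagator produces IR logarithms. These do occur in the off-shell propagator, where they are gauge dependent, and in on-shell amplitudes, whose external lines run to infinity~\cite{SSV}. In a hard process confined to a small region, the logarithm $\int d^4q/q^4$ comes from metric fluctuations that are constant across the region. A constant metric is flat, so it cannot change a quantity defined by proper times and orthonormal frames. More generally, Fermi coordinates show that a smooth background enters first through its curvature, multiplied by $\lambda^2$. The same mechanism removes the IR logarithms from invariant correlators in two-dimensional sigma models~\cite{ED}. This is our reason for adopting (AF). It is not a nonperturbative proof, which would require a construction of the theory.

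The observable that exposes the problem is the Cotton tensor,
\begin{equation}\label{eq:J}
J_{\mu\nu\rho}=\nabla_\mu S_{\nu\rho}-\nabla_\nu S_{\mu\rho},\qquad S_{\mu\nu}=R_{\mu\nu}-\tfrac16g_{\mu\nu}R .
\end{equation}
At linear order it is unchanged by a diffeomorphism. It also vanishes for $h_{\mu\nu}=\sigma\delta_{\mu\nu}$, since then $S_{\mu\nu}=-\partial_\mu\partial_\nu\sigma$. So only the spin-2 part of $h_{\mu\nu}$ contributes, and for this part $S_{\mu\nu}=\frac12Q^2h_{\mu\nu}$. The overall sign convention for the curvature will not matter. We obtain
\begin{equation}\label{eq:JJ}
\langle J_{\mu\nu\rho}J_{\alpha\beta\gamma}\rangle=\tfrac14Q^4D\,\Big\{\big[Q_\mu Q_\alpha P_{\nu\rho,\beta\gamma}-(\mu\leftrightarrow\nu)\big]-(\alpha\leftrightarrow\beta)\Big\}.
\end{equation}
The antisymmetrizations remove every term of $P$ that contains $Q_\nu$ or $Q_\beta$. Inside the braces we may therefore replace
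\begin{equation}
P_{\nu\rho,\beta\gamma}\;\to\;\tfrac12\delta_{\nu\beta}\delta_{\rho\gamma}+\tfrac12\delta_{\nu\gamma}\delta_{\rho\beta}-\tfrac13\delta_{\nu\rho}\delta_{\beta\gamma}-\delta_{\nu\beta}\frac{Q_\rho Q_\gamma}{2Q^2}.
\end{equation}
For $M=0$ we have $\frac14Q^4D=\frac12f_2^2$ at leading order, and the first three terms give only contact terms. The last term can be compared with a free, canonically normalized Maxwell field, for which
\begin{equation}
\langle\partial_\rho F_{\mu\nu}\,\partial_\gamma F_{\alpha\beta}\rangle=\frac{Q_\rho Q_\gamma}{Q^2}\Big\{\big[Q_\mu Q_\alpha\delta_{\nu\beta}-(\mu\leftrightarrow\nu)\big]-(\alpha\leftrightarrow\beta)\Big\}.
\end{equation}
Thus at separated Euclidean points
\begin{equation}\label{eq:Maxwell}
\langle J_{\mu\nu\rho}(x)J_{\alpha\beta\gamma}(0)\rangle=-\frac{f_2^2}{4}\,\langle\partial_\rho F_{\mu\nu}(x)\,\partial_\gamma F_{\alpha\beta}(0)\rangle .
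\end{equation}
By analytic continuation the same equation holds for the Wightman functions. The helicity-one modes of Weyl gravity have long been known~\cite{Riegert}. The use of (\ref{eq:Maxwell}) is that it isolates them in a local covariant operator, with no dependence on the gauge or on $f_0$.

Now consider the component
\begin{equation}\label{eq:Omega}
\Omega_i=\tfrac12\epsilon_{ijk}J_{jk0}=\epsilon_{ijk}\nabla_jR_{k0}
\end{equation}
in the observer's frame. Under (\ref{eq:Maxwell}) it corresponds to the time derivative of the magnetic field. A free photon has $\langle B_i(\tau)B_j(0)\rangle=(\delta_{ij}/6\pi^2)\int_0^\infty d\omega\,\omega^3e^{-i\omega\tau}$, and so at leading order
\begin{equation}\label{eq:W}
\langle\Omega_i(\tau)\Omega_j(0)\rangle=-\frac{f_2^2\,\delta_{ij}}{24\pi^2}\int_0^\infty d\omega\,\omega^5e^{-i\omega\tau}.
\end{equation}
This has the opposite sign to its counterpart in QCD.

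Could the negative sign be an artifact of an operator with free indices? One might hope that in the strong phase only scalars are physical, just as only color singlets are in QCD. So we also consider the curvature invariant
\begin{equation}\label{eq:O}
{\cal O}=\nabla^\gamma J^{\mu\nu\alpha}\,J_{\mu\nu}{}^{\beta}\,J_{\alpha\beta\gamma},
\end{equation}
which needs no frame and is the analog of a glueball operator. At leading order it is normal ordered. Wick's theorem and (\ref{eq:Maxwell}) show that its two-point function is $(-f_2^2/4)^3$ times that of
\begin{equation}
{\cal O}_F=\;:\!\partial^\gamma\partial^\alpha F^{\mu\nu}\,\partial^\beta F_{\mu\nu}\,\partial_\gamma F_{\alpha\beta}\!:
\end{equation}
in Maxwell theory. We must check that ${\cal O}_F$ does not vanish. Its amplitude to create three photons with momenta $p_a$ and field strengths $F_a$ is proportional to
\begin{equation}
\sum_{(abc)}(F_a^{\mu\nu}F_{b\,\mu\nu})\,(p_a^\alpha F_{c\,\alpha\beta}\,p_b^\beta)\,(p_a\cdot p_c),
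\end{equation}
summed over permutations of $(123)$. Choose the helicities $(+,+,-)$. Self-dual and anti-self-dual field strengths are orthogonal, so only the two terms with $c=3$ survive. In spinor helicity notation $F_1^{\mu\nu}F_{2\,\mu\nu}\propto[12]^2$ and $p_1^\alpha F_{3\,\alpha\beta}\,p_2^\beta\propto[12]\langle13\rangle\langle23\rangle$. The amplitude is then proportional to
\begin{equation}
[12]^3\langle13\rangle\langle23\rangle\,(p_1-p_2)\cdot p_3 ,
\end{equation}
which is nonzero for generic momenta. The spectral density of ${\cal O}_F$ on the worldline is a phase space integral of squared amplitudes, so it is strictly positive. Since ${\cal O}_F$ has dimension ten, we find
\begin{equation}\label{eq:OO}
\langle{\cal O}(\tau){\cal O}(0)\rangle=-c\,f_2^6\int_0^\infty d\omega\,\omega^{19}e^{-i\omega\tau},\qquad c>0 .
\end{equation}
This brings us to the first result.

\medskip
\emph{Result 1. Suppose that (AF) holds for one component of $\Omega_i$, or for the scalar ${\cal O}$. Then (P) fails, for any value of $M/\LQ$ and any IR dynamics. The states created by that operator include negative definite subspaces of arbitrarily large dimension.}
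\medskip

To prove this, take any linearly independent test functions $a_1,\dots,a_n$, and let $\hat a(\omega)=\int d\tau\,a(\tau)e^{i\omega\tau}$. By (AF) and either (\ref{eq:W}) or (\ref{eq:OO}),
\begin{equation}
Z_A\langle A(a_r)^\dagger A(a_s)\rangle\;\to\;-c_A\int_0^\infty d\omega\,\omega^{p}\,\hat a_r(\omega)^*\,\hat a_s(\omega),
\end{equation}
with $c_A>0$ and $p=5$ or $19$. The transforms are entire functions, so no nontrivial linear combination of them vanishes on $\omega>0$. The limiting $n\times n$ matrix is therefore negative definite. This is an open condition and $Z_A>0$, so the exact matrix of inner products is negative definite for all sufficiently small $\lambda$ in the sequence. This proves the result.

Confinement therefore does not help. A quartet mechanism can remove states from the physical space, but it cannot change the norm of a state made by a gauge invariant operator. Nor is it enough that some composites have positive correlators. Operators of even degree in $J$ do have positive correlators at leading order, while ${\cal O}$ does not.

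So far we have used the Feynman prescription, which underlies the proof of renormalizability. Could the strong dynamics select a different one, perhaps trading negative norm for negative energy? Such a choice changes the symmetric part of the two-point function. It does not change the commutator, which is fixed by the retarded and advanced solutions of the field equations. To cover this possibility we consider
\begin{equation}
E_{ij}=C_{0i0j},\qquad X_{ij}=\lambda^2(\nabla^\mu\nabla_\mu C)_{0i0j},
\end{equation}
and we weaken the assumption.

\begin{itemize}
\item[(AF$'$)] In some physical state, and with one common factor $Z(\lambda)>0$, the rescaled two-point functions of $E$ and $X$ converge along a sequence $\lambda\to0$. Their limits are obtained from a translation invariant two-point function of the linearized Weyl tensor that obeys the $M=0$ field equations and has the canonical commutator, with the factor $f_2^2$ removed.
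\end{itemize}

\emph{Result 2. Properties (P) and (AF$'$) are incompatible. No assumption on the sign of the energy is needed.}
\medskip

The proof adapts the familiar obstruction to quantizing a dipole field with a positive metric~\cite{dipole}. The linearized $M=0$ equations are a combination of
\begin{equation}
\Box R_{\mu\nu}-\tfrac13\partial_\mu\partial_\nu R-\tfrac16\eta_{\mu\nu}\Box R
\qquad\text{and}\qquad
\partial_\mu\partial_\nu R-\eta_{\mu\nu}\Box R .
\end{equation}
The first is traceless, so the trace of the equations gives $\Box R=0$. What remains is $\Box R_{\mu\nu}\propto\partial_\mu\partial_\nu R$. The Bianchi identity expresses $\Box R_{\mu\nu\rho\sigma}$ as $\partial_\mu\partial_\rho R_{\nu\sigma}$ antisymmetrized in $\mu\nu$ and in $\rho\sigma$. Applying $\Box$ once more gives zero, and hence $\Box^2C_{\mu\nu\rho\sigma}=0$. If $W(x-y)$ is the limiting Weyl two-point function, that of $\Box C$ is $\Box_x\Box_yW=\Box_x^2W=0$. Thus $Z\langle XX\rangle\to0$.

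Next we need the commutator. The linearized Weyl tensor also depends only on the spin-2 part of $h_{\mu\nu}$, and its propagator is a fixed polynomial in $Q_\mu$ times $D$. Acting with $\Box$ turns $2f_2^2/Q^4$ into $2f_2^2/Q^2$, up to sign. So $[C,\Box C]$ is, up to sign, the commutator $[C,C]$ of linearized GR with $4/\Mp^2$ replaced by $2f_2^2$. In GR we can use the transverse traceless gauge, where $E_{ij}=\pm\frac12\ddot h_{ij}$. The two polarizations give
\begin{equation}
\langle E_{ij}(\tau)E_{ij}(0)\rangle_{\mathrm{GR}}=\frac{1}{2\pi^2\Mp^2}\int_0^\infty d\omega\,\omega^5e^{-i\omega\tau}.
\end{equation}
Making the replacement and removing $f_2^2$, we find
\begin{equation}
Z\langle[E_{ij}(\lambda\tau),X_{ij}(\lambda\tau')]\rangle\;\to\;\pm\frac{1}{4\pi^2}\int_{-\infty}^\infty d\omega\,\omega^5e^{-i\omega(\tau-\tau')} .
\end{equation}
Now smear $E$ with a real test function $a\neq0$ and $X$ with its derivative $a'$. Property (P), applied to linear combinations of $E$ and $X$, implies the uncertainty relation
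\begin{equation}\label{eq:unc}
\langle E_{ij}(a)E_{ij}(a)\rangle\,\langle X_{kl}(a')X_{kl}(a')\rangle\geq\tfrac14\big|\langle[E_{ij}(a),X_{ij}(a')]\rangle\big|^2 .
\end{equation}
After multiplication by $Z^2$, the right side tends to $\big[\int d\tau\,(a''')^2/4\pi\big]^2>0$. On the left side the first factor has a finite limit and the second tends to zero. This contradiction proves the result.

The inequality also shows the price of positivity. If the commutator is kept and $Z\langle XX\rangle\to0$, then the tidal fluctuations must exceed their asymptotically free size by an unbounded factor. This is what happens when the massive ghost is given positive norm and negative energy. Its fluctuations then add to those of the graviton, and $\langle EE\rangle$ grows like $1/(M^2\lambda^6)$ rather than $f_2^2/\lambda^4$.

We now turn to the conjectured propagator itself, at all distances. Define
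\begin{equation}
\Phi(Q^2)=Q^2D(Q^2).
\end{equation}
A massless graviton corresponds to $\Phi(0)=4/\Mp^2=32\pi G_N$, a mass gap to $\Phi(0)=0$, and the $1/Q^4$ falloff to $\Phi(\infty)=0$. Let $K(\tau)$ be the correlator $\langle\Omega_i\Omega_i\rangle$ at imaginary time separation $\tau>0$. In a positive theory it has the form $\langle\Omega_ie^{-H\tau}\Omega_i\rangle$, so reflection positivity requires $K\geq0$.

We compute $K$ for the linearized operator with the \emph{full} propagator. Put the spatial momentum $\mathbf q$ along the $3$-axis. Then $\Omega_i$ involves only $S_{14}$ and $S_{24}$, and $P_{14,14}=P_{24,24}=\mathbf q^2/2Q^2$. The Euclidean correlator is therefore $2\mathbf q^2\cdot\frac14Q^4D\cdot\mathbf q^2/2Q^2=\frac14|\mathbf q|^4\Phi$. Continuing the time index of each $\Omega_i$ supplies a factor $i^2$, and so
\begin{equation}\label{eq:K}
K(\tau)=-\frac14\int\frac{d^4Q}{(2\pi)^4}\,e^{iQ_4\tau}\,|\mathbf q|^4\,\Phi(Q^2)=-15\,\varphi''(\tau^2).
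\end{equation}
Here $\varphi(x^2)$ is the four-dimensional Fourier transform of $\Phi$, and the primes denote derivatives with respect to $x^2$. The last step follows by expanding $\varphi(\tau^2+r^2)$ in $r^2$ and using $(\nabla^2)^2r^4=120$ in three dimensions. For $\Phi=2f_2^2/Q^2$ we get $K=-15f_2^2/(\pi^2\tau^6)$, in agreement with (\ref{eq:W}).

Every form factor of the kind proposed in~\cite{HR1} gives this same short distance limit. To see this, suppose that $\Phi$ is bounded and that $Q^2\Phi/2f_2^2(Q)\to1$, with $f_2^2(Q)\propto1/\ln Q$ in units of $\LQ$. Then $\Phi(p^2/\lambda^2)/[\lambda^2f_2^2(1/\lambda)]$ tends pointwise to $2/p^2$. For a large fixed $Q_0$ and $|p|>\lambda Q_0$, it is bounded by a constant times $(1+|\ln|p||)/p^2$. The region $|p|<\lambda Q_0$ contributes $O(\lambda^2|\ln\lambda|)$ to any smeared integral. Dominated convergence then gives $\lambda^6K(\lambda\tau)/f_2^2(1/\lambda)\to-15/(\pi^2\tau^6)$ as a distribution on $\tau>0$. So at the level of the propagator, the Euclidean form of (AF) follows from the conjecture itself.

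Much more can be said, using only the two limits of $\Phi$. Let $w(s)$ be any smooth nonincreasing function on $s\geq0$ that equals one near $s=0$ and vanishes at large $s$.

\medskip
\emph{Result 3. Let $\Phi$ be real, bounded and measurable on $Q^2>0$, with limits at zero and at infinity. Then}
\begin{equation}\label{eq:sum}
\lim_{\substack{\ell\to0\\ L\to\infty}}\int_0^\infty d\tau\,\tau^7\Big[w(\tau^2/L^2)-w(\tau^2/\ell^2)\Big]K(\tau)=-\frac{45}{\pi^2}\big[\Phi(0)-\Phi(\infty)\big].
\end{equation}
\emph{If $\Phi(\infty)=0$ and $\Phi(0)\geq0$, then $K\geq0$ is possible only when $\Phi$ vanishes identically.}
\medskip

The weight in (\ref{eq:sum}) has compact support in $0<\tau<\infty$. Contact terms therefore do not contribute, and the integral makes sense even if $K$ is only a distribution. Set $u=\tau^2$, insert (\ref{eq:K}) and integrate by parts twice. With $\chi(s)=(s^3w)''/6s$ the integral becomes
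\begin{equation}
-45\int_0^\infty du\,u\,\Big[\chi(u/L^2)-\chi(u/\ell^2)\Big]\varphi(u).
\end{equation}
The function $\chi$ is smooth, has compact support and equals one near the origin. Since $d^4x=\pi^2u\,du$ for radial functions, Parseval's formula gives
\begin{equation}\label{eq:window}
-\frac{45}{\pi^2}\big[\bar\Phi(L)-\bar\Phi(\ell)\big],\qquad
\bar\Phi(L)=\int\frac{d^4p}{(2\pi)^4}\,\hat\chi(p)\,\Phi(p^2/L^2),
\end{equation}
where $\hat\chi$ is the Fourier transform of $\chi(x^2)$. It decreases rapidly, and $\int d^4p\,\hat\chi/(2\pi)^4=\chi(0)=1$. By dominated convergence $\bar\Phi(L)\to\Phi(0)$ and $\bar\Phi(\ell)\to\Phi(\infty)$, which proves (\ref{eq:sum}).

For the last statement, note that the weight is nonnegative and increases to one as the cutoffs are removed. If $K\geq0$ and the right side of (\ref{eq:sum}) is not positive, then $K=0$ on $\tau>0$. It follows that $\varphi$ is linear in $x^2$ away from the origin. Hence $\Phi$ is a polynomial plus a distribution supported at $Q=0$. A bounded function of this form that tends to zero at infinity vanishes almost everywhere. This completes the proof.

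For $M=0$, where GR is supposed to emerge, the sum rule reads
\begin{equation}\label{eq:GN}
\int_0^\infty d\tau\,\tau^7K(\tau)=-\frac{180}{\pi^2\Mp^2},\qquad\text{or}\qquad
G_N=-\frac{\pi}{1440}\int_0^\infty d\tau\,\tau^7K(\tau),
\end{equation}
with the cutoffs understood. An attractive Newton constant thus \emph{requires} the violation of positivity, and measures it. The form of the argument follows the $c$-theorem sum rule~\cite{cthm}. Unlike the Adler-Zee formula~\cite{Adler}, it gives $G_N$ rather than its inverse, and positivity fixes the sign of the integrand.

As a check, a term $z/(Q^2+m^2)$ in $D$ with $m>0$ gives
\begin{equation}
K=\frac{zm^2}{16\pi^2}\int_0^\infty dq\,\frac{q^6e^{-E\tau}}{E},\qquad E=\sqrt{q^2+m^2}.
\end{equation}
This has the sign of $z$, as it should. Using $\int_0^\infty dq\,q^6/E^9=1/(7m^2)$, its seventh moment is $45z/\pi^2$. The tree-level ghost has $z=-4/M^2$ and reproduces (\ref{eq:GN}). When a spectral representation exists, the sum rule thus reduces to a superconvergence relation of the type in~\cite{OZ}. But it also covers form factors with complex singularities, or with the behavior $\exp(-Q^4/\LQ^4)$ suggested in~\cite{HR2}, for which there is no such representation.

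How small can the violation be made? When $K$ is locally integrable, let $K_-=\max(-K,0)$ be its negative part. The weight in (\ref{eq:sum}) lies between zero and one, so
\begin{equation}\label{eq:bound}
\int_0^\infty d\tau\,\tau^7K_-(\tau)\geq\frac{180}{\pi^2\Mp^2}.
\end{equation}
This bound is sharp, and equality holds whenever $K\leq0$ everywhere. That is the case if $\Phi$ is a positive superposition of the functions $e^{-tQ^2}$, since each of them has $\varphi=(4\pi t)^{-2}e^{-x^2/4t}$ and $\varphi''>0$. The tree-level $\Phi=2f_2^2/(Q^2+M_2^2)$ is such a superposition. So is
\begin{equation}
\Phi=\frac{4}{\Mp^2}\int_0^1dt\,e^{-tQ^2/\Lambda^2},\qquad\text{for which}\qquad
D=\frac{4\Lambda^2}{\Mp^2}\,\frac{1-e^{-Q^2/\Lambda^2}}{Q^4}.
\end{equation}
This propagator has no singularity at finite $Q^2$ except the healthy graviton pole. Yet it carries exactly as much negative weight as the ghost that it replaces. At fixed $\Mp$, \emph{no form factor has less negative weight than the tree-level theory}.

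The gapped phase proposed for $M\neq0$ fares no better. There $\Phi(0)=\Phi(\infty)=0$, and the last part of Result 3 applies. More quantitatively, letting $\ell\to0$ in (\ref{eq:window}) shows that the negative weight is at least $45\bar\Phi(L)/\pi^2$ for every $L$. The proposal has $\Phi\simeq4/\Mp^2$ throughout the range $M\ll Q\ll\Mp$. Choosing $1/L$ well inside this range, we recover (\ref{eq:bound}) up to corrections that vanish as the range widens.

Result 3 concerns the linearized operator. In general this differs from the full observable at distances near $1/\LQ$, where $D$ is also gauge dependent. There is, however, a strongly coupled limit in which the two agree at all distances. Take $N$ copies of any matter sector, which may itself confine, and scale $1/f_i^2$ and $M^2$ in proportion to $N$. Adjust the vacuum energy so that flat space is a stationary point. Integrating out the matter gives $N$ times a covariant functional of the metric, so the connected $n$-point functions of $h_{\mu\nu}$ are of order $N^{1-n}$. The nonlinear terms in $\Omega_i$ and the fluctuations of the geodesic are then relative $1/N$ corrections, and $D$ is the inverse of a gauge invariant kernel. At leading order in $1/N$, Result 3 is an exact statement about a physical correlator, however large $Nf_2^2$ becomes. The only condition is that $\Phi$ satisfies its hypotheses. Assumption (AF) is not needed.

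Finally, can the Gribov copies invoked in~\cite{HR1,HR2} change these conclusions? Our observables are constant on gauge orbits. Every measure that correctly counts each orbit once gives them the same expectation values, however many copies a particular gauge may have. The effects of copies were estimated in~\cite{HR2} to be exponentially small in the UV, which is consistent with (AF). Result 3 does not even need this estimate. It applies, for example, to the propagator $2f_2^2/(Q^4+\gamma^4)$ modeled on that of Gribov~\cite{Gribov}. To give $K\geq0$ together with a massless graviton, a modified measure must produce $\Phi(\infty)\geq4/\Mp^2$. It must then undo the $1/Q^4$ falloff that makes the theory renormalizable.

These results leave parts of the strong coupling picture open. A Planck mass may well be generated, GR may emerge in the IR, and the ghost pole may be absent. What they rule out is that these effects yield a theory with a positive inner product whose observables are asymptotically free. One way out is to give up (P) or to change the rule for probabilities, as in recent work on ghost parity~\cite{parity}. Another is to change the commutators and with them microcausality, as is done with fakeons~\cite{fakeon,Strumia}. A third is to deny (AF), so that the free UV limit does not describe the curvature measured over short times. That would abandon the feature of QCD that motivated the analogy. For future nonperturbative studies the useful test is therefore the sign of $\langle{\cal O}{\cal O}\rangle$ at small geodesic distance, since a propagator without a ghost pole can still violate positivity.

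\end{document}
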